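\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{abstract}
Theorems of Mirman, Ando, Arveson, Choi and Li exhibit small matrices $A$ such that every Hilbert space operator whose numerical range lies in that of $A$ dilates to $A\otimes 1$. We find all matrices with this property. They are the ones having a direct summand $A_0$, with the same numerical range, such that $\spn\{1,A_0,A_0^*\}$ contains a rank-one projection. This classifies the three-dimensional operator systems in matrix algebras on which every positive map is completely positive. It also identifies the plane convex bodies whose minimal matrix convex set is a free spectrahedron.
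\end{abstract}
\title[Boundary representations and numerical range inclusion]{Boundary representations and dilation from numerical range inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $B$ be a bounded operator on a complex Hilbert space, with numerical range $W(B)=\{\langle Bu,u\rangle:\|u\|=1\}$, and let $A$ be in $M_N$. We say that $B$ \emph{dilates to} $A\otimes 1$ if $B=V^*(A\otimes 1)V$ for an isometry $V$, where $1$ is the identity on some Hilbert space. This forces $W(B)\subseteq W(A)$. Call $A$ \emph{universal} if, conversely, every $B$ with $W(B)\subseteq W(A)$ dilates to $A\otimes 1$. Equivalently, every unital positive map on the operator system
\[
\OS(A):=\spn\{1,A,A^*\}
\]
is completely positive (cp), so that $\OS(A)$ is maximal in the sense of \cite{PTT}.

Mirman (\cite{Mirman}) proved that normal $3\times3$ matrices are universal. Ando and Arveson (\cite{Ando}, \cite{Arveson72}) did the same for the nilpotent $2\times 2$ matrix, whose numerical range is a disc. Choi and Li (\cite{CL00}, \cite{CL01}) extended these theorems to all $2\times 2$ matrices and all unitarily reducible $3\times 3$ matrices. They also found a $3\times 3$ matrix and a normal $4\times4$ matrix that are not universal. Li and Poon (\cite{LP}) produced further maximal systems, among them those of the $3\times3$ matrices whose numerical range has a segment in its boundary. These results leave open the problem of deciding which matrices are universal; to our knowledge the answer was not known even for $N=3$. We solve the problem for every $N$. By Theorem~\ref{main},
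\begin{quote}
\emph{$A$ is universal if and only if it has a direct summand $A_0$ such that $W(A_0)=W(A)$ and $\OS(A_0)$ contains a rank-one projection.}
\end{quote}
The theorem also shows that a matrix $A\in M_N$ which is not universal fails already for some $B\in M_N$. Sufficiency of the condition is a short computation (Theorem~\ref{suff}). It covers the examples just described, and we claim no novelty for it. The new result is necessity.

The problem has a dual form in matrix convexity. Fritz, Netzer and Thom (\cite{FNT}) studied when the minimal matrix convex set over a convex body is defined by a single linear matrix inequality. They showed that among polytopes this happens only for simplices, and that it also happens for the disc. Related finiteness conditions are studied in \cite{DN}. Corollary~\ref{fnt} answers the question for all bodies in the plane. We do not settle it in higher dimensions.

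Our starting point is Kleski's description of boundary representations in \cite{Kleski}. For an operator system in a matrix algebra, he showed that they generate all matrix states and cannot be assembled from other matrix states in any nontrivial way. His proof rests on the principle that when an average of cp maps lies in a face, so do the maps being averaged. We use the description to expose all the boundary representations at once (Lemma~\ref{expose}). We then apply the same principle in the dual cone, and find that the boundary representations of a universal matrix are infinitesimally rigid (Proposition~\ref{rigid}). Rigidity forces the eigenvalues of $\operatorname{Re}(e^{-i\theta}A)$ to be simple for generic $\theta$, once the redundant summands of $A$ are removed (Proposition~\ref{simple}). After that, an explicit positive map locates the rank-one projection.

\section{Positive pencils}

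Write $A=H+iG$ with $H$ and $G$ self-adjoint. For $x=(x_0,x_1,x_2)\in\R^3$, put
\[
\Lambda(x):=x_01+x_1H+x_2G,\qquad C:=\{x\in\R^3:\Lambda(x)\geq0\}.
\]
Thus $x$ is in $C$ exactly when $x_0+x_1\operatorname{Re}z+x_2\operatorname{Im}z\geq 0$ on $W(A)$. Consequently $W(B)\subseteq W(A)$ iff $A\mapsto B$ defines a unital positive map on $\OS(A)$. By the theorems of Arveson (\cite{Arveson69}) and Stinespring, this map is cp iff $B$ dilates to $A\otimes1$.

Suppose for the moment that $W(A)$ has interior. Then $\Lambda$ is injective, so the closed convex cone $C$ contains no line. The first of the standard basis vectors $e_0,e_1,e_2$ is interior to $C$. Let $\Herm_n$ be the self-adjoint part of $M_n$. A \emph{pencil} of size $n$ is a linear map $P:\R^3\to\Herm_n$. We call it \emph{unital} if $P(e_0)=1$, \emph{positive} if $P(x)\geq0$ for all $x\in C$, and \emph{cp} if
\[
P=\sum_{r=1}^m V_r^*\Lambda V_r
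\]
for some $V_r\in M_{N,n}$. These terms agree with the usual ones for the corresponding maps $\OS(A)\to M_n$.

Pencils of size $n$ are in duality with triples $\omega=(\omega_0,\omega_1,\omega_2)\in\Herm_n^3$ through
\[
\langle P,\omega\rangle:=\sum_{k=0}^2\tr(P(e_k)\omega_k).
\]
For $x\in\R^3$ and $a\in\Herm_n$, write $x\otimes a$ for $(x_0a,x_1a,x_2a)$; then $\langle P,x\otimes uu^*\rangle=\langle P(x)u,u\rangle$. A triple is \emph{separable} if it is a finite sum of triples $x\otimes uu^*$ with $x\in C$ and $u\in\C^n$. The separable triples form a cone with a compact base. This cone is therefore closed, and it is dual to the cone of positive pencils.

Give $M_{N,n}$ the Hilbert--Schmidt inner product. Each triple $\omega$ defines a self-adjoint operator $\Phi_\omega$ on this space, with
\begin{equation}\label{Phi}
\Phi_\omega(\xi):=\sum_{k=0}^2\Lambda(e_k)\,\xi\,\omega_k,\qquad
\langle\Phi_\omega\xi,\xi\rangle=\langle\xi^*\Lambda\xi,\omega\rangle .
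\end{equation}

\begin{lemma}\label{dictionary}
Suppose that $W(A)$ has interior.
\begin{enumerate}[(i)]
\item If every $B\in M_N$ with $W(B)\subseteq W(A)$ dilates to $A\otimes1$, then every positive pencil of size at most $N$ is cp.
\item If every positive pencil of size $n$ is cp, then every $\omega\in\Herm_n^3$ with $\Phi_\omega\geq0$ is separable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P\neq0$ be positive. Since $e_0$ is interior to $C$, every $P(x)$ lies between two multiples of $P(e_0)$. Hence $P=R^*\tilde PR$ for a matrix $R$ and a unital positive pencil $\tilde P$ whose size is the rank of $P(e_0)$. The matrix $B=\tilde P(e_1)+i\tilde P(e_2)$ satisfies $W(B)\subseteq W(A)$. We can enlarge it to size $N$ by adding scalar summands taken from $W(A)$. So $B$ dilates to $A\otimes1$, and $\tilde P$ and $P$ are cp.

(ii) By \eqref{Phi}, $\omega$ is nonnegative on all cp pencils, hence on all positive pencils. Now apply the bipolar theorem.
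\end{proof}

We now prove the easy half of the classification. No assumption on $W(A)$ is needed.

\begin{theorem}\label{suff}
Suppose that $\OS(A)$ contains a rank-one projection. Then every positive invertible element of $\OS(A)\otimes M_n$ is a finite sum of tensors $s\otimes a$ with $s\in\OS(A)$ and $a\in M_n$ positive. In particular, $A$ is universal.
\end{theorem}
\begin{proof}
We may assume $N\geq2$. Let $p=vv^*$ be the projection, and choose a self-adjoint $X$ with $\OS(A)=\spn\{1,X,p\}$. Let
\[
Y=1\otimes a+X\otimes b+p\otimes c\qquad(a,b,c\in\Herm_n)
\]
be positive and invertible. Compress $Y$ to $w\otimes\C^n$, where $w$ is a unit vector orthogonal to $v$. This shows that $a+tb$ is positive definite for $t=\langle Xw,w\rangle$. So one congruence diagonalizes both $a$ and $b$, and we may assume $a=\diag(a_j)$ and $b=\diag(b_j)$. With respect to $\C v\oplus v^\perp$, write
\[
a_j1+b_jX=\begin{pmatrix}\alpha_j&\beta_j^*\\ \beta_j&D_j\end{pmatrix}.
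\]
Each $D_j$ is positive definite, because $\bigoplus_jD_j$ is a compression of $Y$. Put $c_j:=\beta_j^*D_j^{-1}\beta_j-\alpha_j$. Then $s_j:=a_j1+b_jX+c_jp$ is positive. The Schur complement of $\bigoplus_j D_j$ in $Y$ is $c-\diag(c_j)$, so this matrix is positive too. With matrix units $e_{jj}$, the required decomposition is
\[
Y=\sum_{j=1}^n s_j\otimes e_{jj}+p\otimes(c-\diag(c_j)).
\]
If $\phi$ is a positive map on $\OS(A)$, it follows that $(\phi\otimes\mathrm{id})(Y)\geq0$. By continuity, $\phi$ is cp.
\end{proof}

\begin{remark}
There are irreducible universal matrices of every size. An example is $\diag(1,2,\ldots,N)+ivv^*$, where no coordinate of $v$ is zero.
\end{remark}

\section{Boundary representations}

Here is the classification.

\begin{theorem}\label{main}
For $A\in M_N$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is universal.
\item Every $B\in M_N$ with $W(B)\subseteq W(A)$ dilates to $A\otimes1$.
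\item Up to unitary equivalence, $A$ has a direct summand $A_0$, possibly $A$ itself, such that $W(A_0)=W(A)$ and $\OS(A_0)$ contains a rank-one projection.
\end{enumerate}
\end{theorem}

The work lies in showing that (ii) implies (iii) when $W(A)$ has interior, and it takes several steps. An irreducible representation $\pi$ of $C^*(A)$ is a \emph{boundary representation} for $\OS(A)$ if it is the only unital cp extension of its restriction to $\OS(A)$. Let $\pi_1,\ldots,\pi_s$ be these representations, one from each unitary equivalence class. Put $A_i:=\pi_i(A)\in M_{n_i}$ and $\Lambda_i:=\pi_i\circ\Lambda$. The matrices $A_i$ are irreducible and pairwise inequivalent, and $A_1\oplus\cdots\oplus A_s$ is a direct summand of $A$. In the language of pencils, \cite[Theorem 4.2 and Corollary 4.3]{Kleski} read as follows.

\begin{theorem}[Kleski]\label{kleski}
\leavevmode
\begin{enumerate}[(i)]
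\item Every cp pencil is a finite sum of pencils of the form $\xi^*\Lambda_i\xi$.
\item Suppose $\Lambda_i=\sum_rV_r^*P_rV_r$, where the $P_r$ are unital cp pencils and the matrices $V_r$ are nonzero. Then each $P_r$ has a direct summand unitarily equivalent to $\Lambda_i$.
\end{enumerate}
\end{theorem}

By part (i), replacing $A$ with $\bigoplus_iA_i$ changes neither $W(A)$, nor $C$, nor the class of cp pencils. So, until the proof of Theorem~\ref{main}, we make the following assumptions:
\begin{equation}\label{standing}
\begin{gathered}
A=A_1\oplus\cdots\oplus A_s\in M_N,\qquad W(A)\text{ has interior},\\
\text{every positive pencil of size at most $N$ is cp.}
\end{gathered}
\end{equation}
Let $p_i$ be the projection onto the $i$th summand. The commutant of $\{H,G\}$ is $\spn\{p_1,\ldots,p_s\}$.

Arveson showed that boundary representations in matrix algebras are peaking (\cite{Arveson10}). We need a version of this that also controls the vectors at which the peak is attained. For related facts on kernels of irreducible pencils, see \cite{HKV}.

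\begin{lemma}\label{expose}
There is a triple $\omega^0\in\Herm_N^3$ such that $\Phi_{\omega^0}\geq0$ and $\ker\Phi_{\omega^0}=\spn\{p_1,\ldots,p_s\}$.
\end{lemma}
\begin{proof}
Fix $i$. For $\omega\in\Herm_{n_i}^3$, define $\Phi^j_\omega$ on $M_{n_j,n_i}$ as in \eqref{Phi}, with $\Lambda_j$ in place of $\Lambda$. Let $\mathcal Z$ be the compact set of all pencils $\xi^*\Lambda_j\xi$, where $\xi\in M_{n_j,n_i}$ has Hilbert--Schmidt norm one and either $j\neq i$ or $\xi$ is singular.

We claim that $\Lambda_i/n_i$ is not in the convex hull of $\mathcal Z$. Otherwise we could apply Theorem~\ref{kleski}(ii) to the convex combination. A term with $j\neq i$ is impossible, since $\Lambda_j$ is irreducible and inequivalent to $\Lambda_i$. A term with $j=i$ and $\xi$ singular factors through the compression of $\Lambda_i$ to the range of $\xi$. That compression has size less than $n_i$, so this is impossible as well.

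The triple $e_0\otimes1$ takes the value $1$ on $\mathcal Z$ and at $\Lambda_i/n_i$. By separation, there is therefore a triple $\omega$ that is strictly positive on $\mathcal Z$ and has $\langle\Lambda_i,\omega\rangle<0$. The least eigenvalue $-c$ of $\Phi^i_\omega$ is negative. Replace $\omega$ with $\omega+c\,e_0\otimes1$, which adds $c$ times the identity to each $\Phi^j_\omega$. Now $\Phi^j_\omega$ is positive definite for $j\neq i$, and $\Phi^i_\omega$ is positive with nonzero kernel.

Since $\omega$ is still strictly positive on $\mathcal Z$, every nonzero element of this kernel is an invertible matrix. A complex vector space of matrices with this property is one-dimensional. Let $\xi$ span the kernel, and put $\omega^{(i)}:=(\xi\omega_k\xi^*)_k$. We have
\[
\langle\Phi^j_{\omega^{(i)}}\eta,\eta\rangle=\langle\Phi^j_\omega(\eta\xi),\eta\xi\rangle .
\]
So $\Phi^j_{\omega^{(i)}}$ is positive definite for $j\neq i$, while $\Phi^i_{\omega^{(i)}}$ is positive with kernel $\C1$. Take $\omega^0:=\bigoplus_i\omega^{(i)}$. The operator $\Phi_{\omega^0}$ acts on the $(j,i)$ block of a matrix as $\Phi^j_{\omega^{(i)}}$, and the lemma follows.
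\end{proof}

The next proposition says that a first-order deformation of $\Lambda$ which keeps its zeros on $C$ must come from a change of basis.

\begin{prop}\label{rigid}
Let $Q:\R^3\to M_N$ be linear. Suppose that $\langle Q(x)u,u\rangle=0$ whenever $x\in C$ and $\Lambda(x)u=0$. Then $Q=\Lambda Z+Z'\Lambda$ for some $Z,Z'\in M_N$.
\end{prop}
\begin{proof}
The real and imaginary parts of $Q$ satisfy the same hypothesis, so we may assume that $Q$ is a pencil. Let
\[
\mathcal L:=\Big\{\omega\in\Herm_N^3:\sum_k\Lambda(e_k)\omega_k=0\Big\},
\]
and take $\omega\in\mathcal L$. Then $\Phi_\omega(p_i)=p_i\sum_k\Lambda(e_k)\omega_k=0$ for each $i$. So the self-adjoint operator $\Phi_\omega$ vanishes on $\ker\Phi_{\omega^0}$, and $\Phi_{\omega^0+t\omega}\geq0$ for all sufficiently small real $t$. By Lemma~\ref{dictionary}(ii), for such $t$ we can write
\[
\omega^0+t\omega=\sum_r x^r\otimes u_ru_r^*,\qquad x^r\in C.
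\]
This triple lies in the face of the separable cone cut out by $\Lambda$, because
\[
\sum_r\langle\Lambda(x^r)u_r,u_r\rangle=\langle\Lambda,\omega^0+t\omega\rangle=\langle\Phi_{\omega^0+t\omega}(1),1\rangle=0.
\]
Each term on the left is nonnegative, so $\Lambda(x^r)u_r=0$ for all $r$. The hypothesis gives $\langle Q,\omega^0+t\omega\rangle=0$. Varying $t$, we get $\langle Q,\omega\rangle=0$.

Thus $Q$ annihilates $\mathcal L$. The identity
\[
\langle\Lambda Z+Z^*\Lambda,\omega\rangle=2\operatorname{Re}\tr\Big(Z^*\sum_k\Lambda(e_k)\omega_k\Big)
\]
shows that $\mathcal L$ is the annihilator of the real vector space $\{\Lambda Z+Z^*\Lambda:Z\in M_N\}$. Hence $Q$ belongs to that space.
\end{proof}

We will apply Proposition~\ref{rigid} to the family
\[
T(\theta):=\cos\theta\,H+\sin\theta\,G=\tfrac12(e^{-i\theta}A+e^{i\theta}A^*).
\]
By Rellich's theorem (\cite[Chapter II, \S6]{Kato}), there are pairwise distinct real-analytic functions $\mu_a:\R\to\R$ and nonzero real-analytic orthogonal projections $E_a(\theta)$ such that
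\[
\sum_aE_a(\theta)=1,\qquad T(\theta)=\sum_a\mu_a(\theta)E_a(\theta).
\]
Off a discrete set of $\theta$, the $E_a(\theta)$ are the spectral projections of $T(\theta)$. So a continuous matrix function commutes pointwise with $T$ iff it commutes with every $E_a$. In particular, each $p_i$ commutes with every $E_a$. Since $T(\theta+\pi)=-T(\theta)$, there is a permutation $\sigma$ of the indices with
\[
\mu_a(\theta+\pi)=-\mu_{\sigma(a)}(\theta),\qquad E_a(\theta+\pi)=E_{\sigma(a)}(\theta).
\]
In the following proof, the deformation $Q$ comes from the usual recipe for Lax flows: one takes a commutator with the positive-frequency part of a commuting loop (see \cite{AvM}).

\begin{lemma}\label{parallel}
Let $F:\R\to M_N$ be smooth and $\pi$-periodic. Suppose that $F$ commutes pointwise with $T$, and that $E_aF'E_a=0$ for all $a$. Then $F$ is a constant in $\spn\{p_1,\ldots,p_s\}$.
\end{lemma}
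\begin{proof}
Write $F(\theta)=\sum_{k\in\mathbb Z}F_ke^{2ik\theta}$, and let $F_+$ be the part of this sum with $k\geq1$. The equation $[T,F]=0$ says that $[A,F_{k+1}]+[A^*,F_k]=0$ for all $k$. Therefore
\[
[T(\theta),F_+(\theta)]=\tfrac12e^{i\theta}[A,F_1].
\]
Define $Q(x):=\frac12(x_1+ix_2)[A,F_1]$. Suppose $\Lambda(x)u=0$, and write $(x_1,x_2)=\rho(\cos\theta,\sin\theta)$. If $\rho=0$, then $Q(x)=0$. If $\rho\neq0$, then $u$ lies in an eigenspace of $T(\theta)$, so
\[
\langle Q(x)u,u\rangle=\rho\langle[T(\theta),F_+(\theta)]u,u\rangle=0.
\]
By Proposition~\ref{rigid}, $Q=\Lambda Z+Z'\Lambda$. Evaluation at $e_0$ gives $Z'=-Z$. Hence $[T,F_+]=[T,Z]$, and $R:=F_+-Z$ commutes with every $E_a$. It follows that
\[
\tr(R\,(F')^*)=\sum_a\tr(R\,E_a(F')^*E_a)=0.
\]
Integrating over $[0,\pi]$, we obtain $\sum_{k\geq1}k\tr(F_kF_k^*)=0$. So $F_k=0$ for $k\geq1$. The same argument applies to $F^*$, so $F$ is constant. It then commutes with $H$ and $G$.
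\end{proof}

\begin{prop}\label{simple}
Every $E_a$ has rank one. For each $i$, the indices $a$ with $E_a\leq p_i$ form a single cycle of $\sigma$, of length $n_i$.
\end{prop}
\begin{proof}
We use Kato's parallel transport (\cite[Chapter II, \S4.2]{Kato}). Put $K:=\sum_aE_a'E_a$. This function is $\pi$-periodic and commutes with each $p_i$. Differentiating the relations between the $E_a$ gives
\[
K^*=-K,\qquad E_a'=[K,E_a],\qquad E_aKE_a=0.
\]
Let $U$ solve $U'=KU$ with $U(0)=1$, and put $Y:=U(\pi)$. Then $U$ is unitary and commutes with each $p_i$, and
\[
U(\theta)E_a(0)U(\theta)^*=E_a(\theta),\qquad U(\theta+\pi)=U(\theta)Y.
\]
In particular, $YE_a(0)Y^*=E_{\sigma(a)}(0)$. Because $\tr(p_iK)=\sum_a\tr(p_iE_aKE_a)=0$, the restriction of $Y$ to $p_i\C^N$ has determinant one.

Suppose that $X$ commutes with $Y$ and with all $E_a(0)$. Then $F:=UXU^*$ is $\pi$-periodic and commutes with every $E_a$. Also $E_aF'E_a=E_a[K,F]E_a=0$. By Lemma~\ref{parallel}, $X=F(0)$ is in $\spn\{p_1,\ldots,p_s\}$.

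Now fix $i$, and choose $a$ with $E_a(0)p_i\neq0$. Let $m$ be the length of the cycle of $a$. The unitary $Y^m$ preserves the range of $E_a(0)p_i$, so that range contains a unit vector $u$ with $Y^mu=\zeta u$. The vectors $u,Yu,\ldots,Y^{m-1}u$ lie in the ranges of distinct projections $E_b(0)$. Their span reduces $Y$ and all the $E_b(0)$. By the previous paragraph, this span is $p_i\C^N$. Thus $n_i=m$, and $E_bp_i$ has rank one if $b$ is in the cycle of $a$ and is zero otherwise. Moreover, the determinant of $Y$ on $p_i\C^N$ is $(-1)^{m-1}\zeta$, so $\zeta=(-1)^{m-1}$.

It remains to show that two summands $i\neq j$ cannot have the same cycle. If they did, the range of $E_a(0)p_j$ would contain a unit vector $u'$ with $Y^mu'=\zeta u'$, for the same $\zeta$. Define $X$ by $XY^ku=Y^ku'$ for $0\leq k<m$, with $X=0$ on the other summands. Then $X$ commutes with $Y$ and all $E_b(0)$, but it is not in $\spn\{p_1,\ldots,p_s\}$. This is a contradiction.
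\end{proof}

We turn to the boundary of $C$. Let $\lambda(\theta):=\max_a\mu_a(\theta)$; this is the support function of $W(A)$. The boundary of $C$ consists of the rays through the points
\[
x(\theta):=(\lambda(\theta),-\cos\theta,-\sin\theta),
\]
and these rays generate $C$. Points $x(\theta)$ with distinct $\theta$ modulo $2\pi$ are linearly independent.

Call the $i$th summand \emph{active} if $\lambda=\mu_a$ on some open interval, for some $a$ with $E_a\leq p_i$. By analyticity, such intervals cover all but finitely many points of $[0,2\pi]$. So the direct sum of the active summands has the same numerical range as $A$.

We will use the following consequence of irreducibility. If $n_i\geq2$, then
\begin{equation}\label{kernels}
\ker\Lambda_i(x)\cap\ker\Lambda_i(y)=0\quad\text{for linearly independent }x,y\in\R^3 .
\end{equation}
Indeed, a nonzero vector in both kernels would make $e_0,x,y$ a basis of $\R^3$, and would be a common eigenvector of $A_i$ and $A_i^*$. Also $\Lambda_i(x)\neq0$ for $x\neq0$, since otherwise $A_i$ would be normal.

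The pencil used at the end of the next proof is modeled on Choi's positive maps in \cite{Choi}.

\begin{lemma}\label{curved}
At most one active summand has size $n_i\geq2$. If there is one, then $\Lambda_i(x^*)$ has rank one for some $x^*\in C$.
\end{lemma}
\begin{proof}
We begin with an observation on cp pencils. Suppose that $\lambda(\theta_j)$ is a simple eigenvalue of $T(\theta_j)$, with unit eigenvector $v_j$, for $j=1,\ldots,n$. Let $P=\sum_rV_r^*\Lambda V_r$ have size $n$ and satisfy $P_{jj}(x(\theta_j))=0$ for all $j$. Then the $j$th column of each $V_r$ lies in $\ker\Lambda(x(\theta_j))=\C v_j$. Hence
\begin{equation}\label{schur}
P_{jk}(x)=h_{jk}\langle\Lambda(x)v_k,v_j\rangle\quad\text{for a positive semidefinite matrix }(h_{jk}).
\end{equation}

Let the $i$th summand be active, with $n_i\geq2$. By Proposition~\ref{simple}, there is an open interval $J$ on which $\lambda=\mu_a$ is a simple eigenvalue of $T$, where $E_a\leq p_i$. The function $\mu_a''+\mu_a$ does not vanish identically. For otherwise $\mu_a(\theta+\pi)=-\mu_a(\theta)$, which gives $\sigma(a)=a$ and $n_i=1$. So we may shrink $J$ until $\mu_a''+\mu_a$ has no zero in it.

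Take $\theta_1\in J$, with unit eigenvector $v_1$, and put $\ell_1(x):=\langle\Lambda(x)v_1,v_1\rangle$. The function
\[
\ell_1(x(\theta))=\lambda(\theta)-\langle T(\theta)v_1,v_1\rangle
\]
is nonnegative. By \eqref{kernels}, it vanishes only at $\theta_1$ modulo $2\pi$. Its second derivative there is $(\mu_a''+\mu_a)(\theta_1)\neq0$. It is therefore bounded below by a positive multiple of $d(\theta,\theta_1)^2$, where $d$ is distance on the circle.

Suppose that a second active summand of size at least two exists, and choose $\theta_2$, $v_2$ and $\ell_2$ for it in the same way. Let $f$ be a nonzero linear functional on $\R^3$ vanishing at $x(\theta_1)$ and $x(\theta_2)$. Since $\lambda$ is Lipschitz, $|f(x(\theta))|$ is at most a constant times $d(\theta,\theta_1)d(\theta,\theta_2)$. So for small $t>0$ the pencil
\[
\begin{pmatrix}\ell_1&tf\\ tf&\ell_2\end{pmatrix}
\]
is positive semidefinite at every $x(\theta)$, and hence on $C$. By \eqref{standing} it is cp. But $v_1$ and $v_2$ lie in different summands, so \eqref{schur} forces $f=0$. This proves the first assertion.

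For the second, put $n:=n_i$. Shrink $J$ further, so that no two of the eigenvectors for $\lambda(\theta)$, $\theta\in J$, are orthogonal. These eigenvectors span $p_i\C^N$. Indeed, if $E_a(\theta)w=0$ on $J$, then the same holds on $\R$. Taking $\theta=0,\pi,\ldots,(n-1)\pi$ gives $p_iw=0$, by Proposition~\ref{simple}. So we can choose $\theta_1,\ldots,\theta_n\in J$ whose unit eigenvectors $v_1,\ldots,v_n$ are a basis of $p_i\C^N$.

For $0<c<n$, consider the pencil with entries
\[
P^c_{jk}(x):=(c\,\delta_{jk}-1)\langle\Lambda(x)v_k,v_j\rangle.
\]
It is not cp. If it were, then \eqref{schur} at $x=e_0$ would give $h_{jk}=c\,\delta_{jk}-1$, and this matrix has the negative eigenvalue $c-n$. By \eqref{standing}, $P^c$ is not positive. So there are a unit vector $x\in C$ and scalars $y_j$ such that the vectors $g_j:=y_j\Lambda(x)^{1/2}v_j$ satisfy
\[
\sum_j\|g_j\|^2=1,\qquad \Big\|\sum_jg_j\Big\|^2>c.
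\]
Then
\[
\sum_{j<k}\|g_j-g_k\|^2=n-\Big\|\sum_jg_j\Big\|^2<n-c.
\]
Let $c\to n$ along a sequence. After passing to a subsequence, $x$ converges to a unit vector $x^*\in C$, and all the $g_j$ converge to one nonzero vector $g$. Eventually $\Lambda(x)^{1/2}v_j$ is a multiple of $g_j$, so in the limit $\Lambda(x^*)^{1/2}v_j\in\C g$ for every $j$. Thus $\Lambda_i(x^*)$ has rank at most one, and it is not zero.
\end{proof}

If the $j$th summand is active and $n_j=1$, then $C_j:=\{x\in C:\Lambda_j(x)=0\}$ is a two-dimensional face of $C$. We call it a \emph{side}. Distinct summands give distinct sides. Write $k_i(x):=\dim\ker\Lambda_i(x)$.

\begin{lemma}\label{sides}
Let $y$ and $y'$ generate the side $C_j$. Then $k_i(y)+k_i(y')\geq n_i$ for every $i\neq j$.
\end{lemma}
\begin{proof}
Consider the linear maps $b:\R^3\to M_{1,n_i}$ such that $b(y)$ vanishes on $\ker\Lambda_i(y)$ and $b(y')$ vanishes on $\ker\Lambda_i(y')$. They form a complex vector space of dimension at least $3n_i-k_i(y)-k_i(y')$. If $x$ is a combination of $y$ and $y'$ with strictly positive coefficients, then $\ker\Lambda_i(x)=\ker\Lambda_i(y)\cap\ker\Lambda_i(y')$. So $b(x)$ vanishes on $\ker\Lambda_i(x)$ for every $x\in C_j$.

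Let $Q$ have $b$ as its $(j,i)$ block and zeros elsewhere. If $x\in C$ and $\Lambda(x)u=0$, then either $p_ju=0$ or $x\in C_j$. In both cases $\langle Q(x)u,u\rangle=0$. By Proposition~\ref{rigid}, $b=\Lambda_jz+z'\Lambda_i$ for some $z,z'\in M_{1,n_i}$. Such maps form a space of dimension at most $2n_i$. Comparing the two dimensions proves the lemma.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii). If (iii) holds and $W(B)\subseteq W(A)$, then $B$ dilates to $A_0\otimes1$ by Theorem~\ref{suff}, and hence to $A\otimes1$. So (iii) implies (i).

Assume (ii). If $W(A)$ is a point or a segment, then $A$ is normal. In that case let $A_0$ be the diagonal matrix whose entries are the one or two extreme points of $W(A)$. Otherwise, Lemma~\ref{dictionary}(i) and Theorem~\ref{kleski} let us pass to a direct summand with the same numerical range that satisfies \eqref{standing}. Let $A_0$ be the direct sum of its active summands, so that $W(A_0)=W(A)$. It suffices to find $x^*\in C$ at which one active $\Lambda_i$ has rank one and all the other active ones vanish.

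Lemma~\ref{sides}, with $n_i=1$, shows that any two sides share a ray. Each extreme ray of $C$ lies on at most two sides. So if there are three sides, they close up to form the whole boundary of $C$. By Lemma~\ref{curved}, there are three cases.

\emph{Every active summand has size one.} Then $C$ is the cone over a polygon in which any two sides meet, that is, a triangle. Take $x^*\neq 0$ on the ray shared by two of the sides.

\emph{One active summand has size $n_i\geq3$.} Take $x^*$ from Lemma~\ref{curved}, so that $k_i(x^*)=n_i-1$. By \eqref{kernels}, $k_i(y)\leq1$ for every $y$ linearly independent of $x^*$. Lemma~\ref{sides} then shows that every side contains $x^*$.

\emph{One active summand has size $n_i=2$.} On an interval of $\theta$, the kernel of $\Lambda(x(\theta))$ lies in $p_i\C^N$, so these boundary points of $C$ are on no side. Hence there are at most two sides. If there are none, take $x^*$ from Lemma~\ref{curved}. Otherwise let $x^*$ generate an extreme ray that lies on every side. Since $k_i\leq1$ away from the origin, Lemma~\ref{sides} gives $k_i(x^*)=1$. So $\Lambda_i(x^*)$ has rank one.

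In each case $\OS(A_0)$ contains a positive operator of rank one.
\end{proof}

\begin{remark}
Lemma~\ref{expose} and Proposition~\ref{rigid} hold, with the same proofs, for pencils in any number of variables. The restriction to a single matrix $A$ first matters in Lemma~\ref{parallel}, where the directions $(\cos\theta,\sin\theta)$ form a circle.
\end{remark}

\section{Applications to numerical ranges and matrix convex sets}

A rank-one projection in $\OS(A)$ is visible in the shape of $W(A)$. Suppose $N\geq2$ and $\OS(A)=\spn\{1,X,p\}$, with $p=vv^*$ a projection and $X$ self-adjoint. Then $p=\Lambda(x)$ for some $x\in C$, which defines a supporting line of $W(A)$. This line meets $W(A)$ in the numerical range of the compression of $A$ to $v^\perp$.

If that intersection is a single point $z$, then the compression is $z1$. In this case every vector orthogonal to $v$ and $Xv$ is a common eigenvector of $X$ and $p$. So $A$ is the direct sum of its restriction to $\spn\{v,Xv\}$ and a scalar matrix with eigenvalue $z$, where the second summand may be absent.

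Our first corollary shows that the known $3\times3$ examples are the only ones.

\begin{cor}
A matrix $A\in M_3$ is universal if and only if it is unitarily reducible or the boundary of $W(A)$ contains a line segment.
\end{cor}
\begin{proof}
Reducible $3\times3$ matrices are universal by \cite{CL01}. Let $A$ be irreducible. By Theorem~\ref{main}, it is universal iff $\OS(A)$ contains a rank-one projection. If there is such a projection, the discussion above yields a segment in the boundary. Conversely, a segment in the boundary makes the largest eigenvalue $\lambda$ of some $T(\theta)$ multiple. Since $A$ is irreducible, $T(\theta)$ is not scalar, and so $\lambda1-T(\theta)$ has rank one.
\end{proof}

Next, the elliptical discs of Ando, Arveson, Choi and Li are the only strictly convex examples, whatever the size of the matrix.

\begin{cor}
Suppose that $W(A)$ has interior and that its boundary contains no line segment. Then $A$ is universal if and only if it has a $2\times2$ direct summand with numerical range $W(A)$. In particular, $W(A)$ must then be an elliptical disc.
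\end{cor}
\begin{proof}
The operator system of a nonscalar $2\times2$ matrix contains a rank-one projection, so the condition is sufficient. Conversely, apply the discussion above to the summand $A_0$ from Theorem~\ref{main}. The space $\spn\{v,Xv\}$ is two-dimensional, because $W(A_0)$ has interior. It therefore contains a unit vector orthogonal to $v$, so $z$ lies in the numerical range of the corresponding $2\times2$ summand. That summand has numerical range $W(A_0)=W(A)$.
\end{proof}

Finally, let $K\subseteq\R^2$ be compact and convex, with $0$ in its interior. At level $n$, the \emph{minimal matrix convex set} $\mathcal W^{\min}(K)$ consists of the pairs
\[
\Big(\sum_ry^r_1a_r,\ \sum_ry^r_2a_r\Big),
\]
where the sums are finite, $y^r\in K$, the $a_r\in M_n$ are positive, and $\sum_ra_r=1$. The \emph{free spectrahedron} $\mathcal D(H,G)$ of two self-adjoint matrices consists, at level $n$, of the pairs $(Y_1,Y_2)\in\Herm_n^2$ with
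\[
1\otimes1+H\otimes Y_1+G\otimes Y_2\geq0.
\]

\begin{cor}\label{fnt}
The set $\mathcal W^{\min}(K)$ is a free spectrahedron if and only if
\[
K=\{y\in\R^2:1+y_1H+y_2G\geq0\}
\]
for self-adjoint matrices $H$ and $G$ such that $\spn\{1,H,G\}$ contains a rank-one projection.
\end{cor}
\begin{proof}
Suppose that $K$ is the first level of $\mathcal D(H,G)$, and put $A=H+iG$. Then $\mathcal W^{\min}(K)\subseteq\mathcal D(H,G)$. Since $K$ is bounded, $0$ is interior to $W(A)$ and $C$ is the cone over $\{1\}\times K$. So $(Y_1,Y_2)$ is in $\mathcal W^{\min}(K)$ iff the triple $(1,Y_1,Y_2)$ is separable.

Assume that $\OS(A)$ contains a rank-one projection, and let $(Y_1,Y_2)$ be in $\mathcal D(H,G)$. By Theorem~\ref{suff}, $(1,tY_1,tY_2)$ is separable for $0<t<1$. The separable cone is closed, so $\mathcal D(H,G)=\mathcal W^{\min}(K)$.

Conversely, assume that $\mathcal D(H,G)=\mathcal W^{\min}(K)$. Let $1\otimes\omega_0+H\otimes\omega_1+G\otimes\omega_2$ be positive and invertible. Because $0\in W(A)$, the matrix $\omega_0$ is a compression of this element, so it is positive definite. A congruence reduces us to $\omega_0=1$, and the assumption shows that $\omega$ is separable. As in the proof of Theorem~\ref{suff}, it follows that $A$ is universal. The summand $A_0$ given by Theorem~\ref{main} has the same numerical range as $A$, so its real and imaginary parts also define $K$.
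\end{proof}

\end{document}
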